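\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pardeg}{\operatorname{pardeg}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fsl}{\mathfrak{sl}(r,\C)}
\newcommand{\eps}{\varepsilon}
\newcommand{\zb}{{\bar z}}

\title[The Hitchin metric with many punctures]{Semiclassical Limits of the Hitchin Metric with Arbitrarily Many Punctures}
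\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hitchin metric for $n$ punctures and parabolic weights of size $t$ is known to approach a hyperpolygon metric when $n$ is fixed and $t\to0$. We prove estimates that are uniform in $n$, in every rank and genus and for all flag types, and use them to describe the metric when the total weight is not small. On the sphere we give an explicit finite-dimensional formula, in which the legs of the hyperpolygon interact through a Coulomb potential. At a random hyperpolygon it computes the length of every tangent vector up to a factor $1+o(1)$ as soon as $t\log^2n\to0$. The hyperpolygon metric does so if and only if $nt\to0$, and we compute the discrepancy. For bounded total weight we construct a continuum limit of Hitchin's equations, solve it under a stability condition, and prove that the harmonic metrics and the Hitchin metrics converge to it.
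\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The hyperk\"ahler metric on a moduli space of Higgs bundles was constructed by Hitchin \cite{Hi} for closed surfaces. For strongly parabolic Higgs bundles it is due to Konno \cite{Ko1}, and the underlying existence theorem for harmonic metrics is Simpson's \cite{Si2}. To evaluate the metric at one point one has to solve a nonlinear elliptic system, so regimes in which it can be written down are of particular interest.

One such regime is that of large Higgs fields \cite{GMN,MSWW}. Another was found by Heller--Heller--Traizet \cite{HHT}, Heller--Heller--Meneses \cite{HHM1} and Fredrickson--Yae \cite{FY}. Fix $n$ points on the sphere and multiply the weights and the Higgs field by $t$. As $t\to0$, the Hitchin metric divided by $t$ tends to the metric $g^{HP}$ of a hyperpolygon space \cite{Ko2,GM}. This was recently extended to full flags in all ranks, with a convergent expansion in $t$ \cite{HHM2}.

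In all of these works $n$ is fixed, so that the \emph{total} weight, of order $nt$, tends to zero. For large $n$ this is a very small part of the region in which each weight is small. We ask what the Hitchin metric looks like in the rest of that region, and obtain three results.

The first is an explicit formula on the sphere. The hyperpolygon metric is a minimum over one element of $\fsl$, acting on all legs at once. Let each leg have its own element instead, and add the Coulomb energy needed to produce these elements and a term for the Higgs field. We call the resulting quadratic form \eqref{eq:scr} the \emph{screened hyperpolygon metric} $g^{scr}$. Theorem~\ref{thm:scr} states that
\[
g^{Hit}=(1+O(\eta))\,g^{scr}
\]
on the whole tangent space, at every hyperpolygon that closes up locally with accuracy $\eta$. The constant does not depend on $n$. The theorem applies to random hyperpolygons whenever $t\log^2n\to0$. It also applies to suitable configurations with $t$ fixed and $n$ arbitrarily large.

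The second result gives the exact range of the hyperpolygon approximation. For random hyperpolygons with $nt\to T\in[0,\infty]$, Theorem~\ref{thm:random} shows that
\[
\min_X\frac{g^{Hit}(X)}{t\,g^{HP}(X)}\longrightarrow\frac1{1+\kappa T/2},
\]
with an explicit $\kappa>0$, and that the maximum tends to $1$ if $T=0$. For ordinary polygons the limit is $(1+T/3)^{-1}$, where $T$ is the limit of the sum of the parabolic weights.

The third result concerns bounded total weight on an arbitrary compact surface, with no closing condition. The flags and residues then converge to a measure $\nu$ on a bundle $p\colon\mathcal T\to\Sigma$ with fibre the cotangent bundle of a flag manifold. Hitchin's equations become
\[
(h^{-1}h_z)_\zb-[\varphi,\varphi^*]=\pi\,p_*(\mu^h\nu),\qquad \varphi_\zb=\pi\,p_*(\rho\,\nu),
\]
where $(\mu,\rho)$ is the hyperk\"ahler moment map of the fibre. We solve these equations for stable data (Theorem~\ref{thm:HK}) and prove convergence of the harmonic metrics and of the Hitchin metrics (Theorem~\ref{thm:limit}). The source term is not the average of the parabolic weights. In rank two each weight is multiplied by $\sqrt{1+|\rho|^2}$, where $t\rho$ is the residue.

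All three results rest on Theorem~\ref{thm:harmonic}, which bounds the distance from an approximate solution to the harmonic metric. The idea is that the punctures collectively act as a mass term, with mass $m$ of order $\sqrt{nt}$. Errors therefore matter only within distance $1/m$. A maximum principle at that scale makes this precise for the nonlinear equation, without inverting an operator on the punctured surface.

Rotationally symmetric models near the punctures are also used in \cite{HHM1,FY}, and in the form of Nahm's equations in \cite{HHM2}. That many small holes produce a mass term is classical for the Laplacian \cite{RT,CM}, and the word screening is taken from Debye and H\"uckel \cite{DH}. The limit equation is a measure-valued relative of those of Mundet i Riera \cite{Mu} and L\"ubke--Teleman \cite{LT}. We solve it by the method of Uhlenbeck--Yau \cite{UY} and Simpson \cite{Si1}. Unlike \cite{HHM1,HHM2}, we estimate the metric tensor but not its derivatives. We also require the punctures to be separated.

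\medskip\noindent
\textbf{Organization of the paper.}
Section~\ref{sec:higgs} fixes conventions and proves a differential inequality. Section~\ref{sec:model} describes the model at one puncture. The uniform estimate for harmonic metrics is proved in Section~\ref{sec:harm}, and the results on the Hitchin metric in Section~\ref{sec:limits}. Appendix~\ref{app} contains some elementary estimates.

\section{Strongly parabolic Higgs bundles}\label{sec:higgs}

This section puts the harmonic metric and the Hitchin metric in the form used later. Let $\Sigma$ be a compact Riemann surface with a fixed conformal metric, and let $E$ be a holomorphic bundle of rank $r\ge2$ with trivial determinant. Hermitian metrics have determinant one, Higgs fields and infinitesimal gauge transformations are trace-free, and $|u|^2=\tr(uu^*)$. We write $A\asymp B$ if $A/B$ is bounded above and below by positive constants.

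\subsection{Weighted flags}
A \emph{weighted flag} in a vector space $V$ is a decreasing filtration $V^{\ge c}$, $c\in\mathbb R$. Its jumps, counted with multiplicity, are the \emph{weights}. We assume that they sum to zero and do not all vanish. Let $\fp\subset\mathfrak{sl}(V)$ be the stabilizer of the flag and $\fn$ its nilradical. For fixed weights, the pairs $x=(\text{flag},\rho)$ with $\rho\in\fn$ form the cotangent bundle $T^*\Fl$ of a flag manifold. A tangent vector at $x$ is a pair
\[
X=(\xi \bmod\fp,\ \dot\rho),\qquad \dot\rho-[\xi,\rho]\in\fn,
\]
and $u\in\mathfrak{sl}(V)$ generates $u\cdot x=(u\bmod\fp,[u,\rho])$. For $W\subset V$ put
\[
\wt_x(W)=\sum_c c\,\dim\bigl((W\cap V^{\ge c})/(W\cap V^{>c})\bigr).
\]

Fix $t>0$, points $p_1,\dots,p_n\in\Sigma$, and pairs $x_j$ in the fibres $E_{p_j}$. Let $\Phi=\varphi\,dz$ be a Higgs field with simple poles and residues $t\rho_j$ at the $p_j$. The parabolic weights at $p_j$ are $t$ times the weights of $x_j$, and $t$ is small enough that they differ by less than $1$. This strongly parabolic Higgs bundle is \emph{stable} if
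\[
\pardeg F:=\deg F+t\sum_j\wt_{x_j}(F_{p_j})<0
\]
for every $\Phi$-invariant subbundle $0\ne F\ne E$.

\subsection{Harmonic metrics}
In a holomorphic frame put
\[
K(h,\Phi)=(h^{-1}h_z)_\zb-[\varphi,\varphi^{*_h}],\qquad |D''u|^2=|u_\zb|^2+|[u,\varphi]|^2 .
\]
We regard such expressions as densities, to be integrated against Lebesgue measure in $z$. If $h$ is only Lipschitz, $K$ is a distribution. A metric is \emph{adapted} if near $p_j$ it is mutually bounded with $\operatorname{diag}(|z|^{2tc_i})$ in a holomorphic frame compatible with the flag, where the $c_i$ are the weights of $x_j$.

\begin{theorem}[Simpson \cite{Si2}]\label{thm:simpson}
A stable strongly parabolic Higgs bundle has a unique adapted metric $h$ with $K(h,\Phi)=0$ away from the punctures.
\end{theorem}

This is the \emph{harmonic metric}. We also need the Chern--Weil formula \cite[\S3, \S10]{Si1}, \cite[\S6]{Si2}. Let $k$ be adapted, and assume that near the punctures it is smooth with $K(k,\Phi)\in L^p$ for some $p>1$. If $\Pi$ is the $k$-orthogonal projection onto a $\Phi$-invariant subbundle $F$, then
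\begin{equation}\label{eq:CW}
\pi\pardeg F=-\int\tr\bigl(\Pi K(k,\Phi)\bigr)-\int|D''\Pi|_k^2 .
\end{equation}
By approximation this also holds if $k$ is only Lipschitz away from the punctures.

The next lemma is the usual inequality for $\log\tr$ \cite{Do,Si1}, with the gradient term retained.

\begin{lemma}\label{lem:ineq}
Let $K(h,\Phi)=0$ and let $k$ be locally Lipschitz. Put $e=k^{-1}h$, $f=\log(\tr e/r)$ and $\sigma=e/\tr e-1/r$. Then $f\geq0$, $|\sigma|_k\le1$, $|\sigma|_k^2\asymp\min(f,1)$, and away from the punctures
\[
f_{z\zb}\ge|D''\sigma|_k^2-\tr\bigl(\sigma K(k,\Phi)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\hat e=e/\tr e$. In terms of its eigenvalues, $f=-\frac1r\sum\log(r\hat e_i)$. This is a proper, strictly convex function on the open simplex, with a nondegenerate zero at the centre. The first three claims follow.

Write $D'e=(\partial^k_ze,[\varphi^{*_k},e])$. We have
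\[
K(h,\Phi)-K(k,\Phi)=(e^{-1}\partial_z^ke)_\zb-[\varphi,e^{-1}[\varphi^{*_k},e]].
\]
Multiplying by $e$ and taking the trace gives
\[
(\tr e)_{z\zb}=|e^{-1/2}D'e|^2-\tr(eK(k,\Phi)).
\]
Since $\tr\hat e=1$, we have $|e^{-1/2}D'e|^2/\tr e=|\hat e^{-1/2}D'\sigma|^2+|f_z|^2$. Hence $f_{z\zb}=|\hat e^{-1/2}D'\sigma|^2-\tr(\sigma K(k,\Phi))$. Finally $\hat e\le1$, and $|D'\sigma|=|D''\sigma|$ because $\sigma$ is self-adjoint.
\end{proof}

\subsection{The Hitchin metric}
A tangent vector to the moduli space is represented by $X=(\beta,\psi,(X_j))$. Here $\beta\,d\bar z$ is a smooth variation of the holomorphic structure, $X_j=(\xi_j,\dot\rho_j)$ is a variation of $x_j$, and $\psi\,dz$ is a variation of $\Phi$. We may arrange that $\beta$ vanishes on given disjoint closed discs around the $p_j$. Then $\psi_\zb+[\beta,\varphi]=0$, and $\psi$ has a simple pole with residue $t\dot\rho_j$ at $p_j$.

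The Hitchin metric \cite{Hi,Ko1} is the squared $L^2$-norm of the harmonic representative. This representative minimizes the norm among all infinitesimal complex gauge transforms. In our normalization,
\begin{equation}\label{eq:hit}
g^{Hit}(X)=\inf_u\frac1\pi\int_\Sigma|\beta-u_\zb|_h^2+|\psi+[u,\varphi]|_h^2 ,
\end{equation}
where $u$ is locally $W^{1,2}$ off the punctures and $|\xi_j+u|_h$ is bounded near $p_j$. By a logarithmic cut-off, the infimum does not change if we require $u=-\xi_j$ near $p_j$.

\section{The model at one puncture and hyperpolygon spaces}\label{sec:model}

We recall the rotationally symmetric solutions and prove the bounds that we need for them. Using the standard metric on $\C^r$, identify a weighted flag with the Hermitian matrix $a$ whose eigenspaces with eigenvalue at least $c$ span $V^{\ge c}$.

\subsection{Nahm's equations}
On $|z|\le\delta$ take $\varphi=t\rho/z$ and $h=H(\tau)$, where $\tau=t\log(\delta^2/|z|^2)$. Then $K=0$ becomes
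\begin{equation}\label{eq:nahm}
(H^{-1}H')'=[\rho,\rho^{*_H}] .
\end{equation}
These are Nahm's equations in holomorphic gauge. In this gauge the construction of Kronheimer \cite{Kr}, Biquard \cite{Bi} and Kovalev \cite{Kov} reads as follows.

\begin{theorem}\label{thm:KBK}
For $x=(a,\rho)\in T^*\Fl$ there is a unique solution of \eqref{eq:nahm} on $[0,\infty)$ with $H(0)=1$ that is mutually bounded with $e^{-\tau a}$. The formula
\begin{equation}\label{eq:g}
g(X)=\inf_y\int_0^\infty\bigl(|y'|_H^2+|\dot\rho+[y,\rho]|_H^2\bigr)\,d\tau ,
\end{equation}
where $y(0)=0$ and $|\xi+y|_H$ is bounded, defines a smooth hyperk\"ahler metric on $T^*\Fl$. It is $\mathrm{SU}(r)$-invariant. Up to constant factors, the real and complex moment maps are $\mu(x):=-H'(0)$ and $\rho$.
\end{theorem}

Note that $\mu=a$ if $\rho=0$. For Hermitian $u$ and $x_N=e^{Nu/2}x$, the moment map property gives
\begin{equation}\label{eq:mono}
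\frac d{dN}\tr\bigl(\mu(x_N)u\bigr)=g(u\cdot x_N).
\end{equation}
We write $\mu^h$ when the vector space carries the metric $h$.

\begin{example}\label{ex:EH}
Let $r=2$, $a=\operatorname{diag}(1,-1)$, $\rho=bE_{12}$ and $c=\sqrt{1+|b|^2}$. Then $H=\operatorname{diag}(v^{-1},v)$ with $v=\cosh\tau+c\sinh\tau$, so $\mu=ca$. For $X=\zeta E_{21}\cdot x+(0,\dot bE_{12})$ one finds
\[
g(X)=2c|\zeta|^2+|\dot b|^2/(2c).
\]
This is the Eguchi--Hanson metric.
\end{example}

\begin{lemma}\label{lem:model}
Assume that $|a|\le\Lambda$ and that distinct weights differ by at least $1/\Lambda$. The following hold with constants depending only on $r$ and $\Lambda$.
\begin{itemize}
\item[(i)] $|H^{-1}H'|_H\le C(1+|\rho|)$ and $|\dot\rho|^2\le C(1+|\rho|)\,g(X)$.
\item[(ii)] If $|\rho|\le\Lambda$, then $e^{-C\tau}|u|\le|u|_H\le e^{C\tau}|u|$ and $g(X)\asymp\dist(\xi,\fp)^2+|\dot\rho|^2$.
\end{itemize}
\end{lemma}

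\begin{proof}
Put $A=H^{-1}H'$. By \eqref{eq:nahm},
\[
(\tr A^2)'=2(|\rho|_H^2)',\qquad(|\rho|^2_H)''=|A'|_H^2+|[A,\rho]|_H^2 .
\]
So $|\rho|_H^2$ is convex. It tends to zero, and is therefore nonincreasing. The curve $H$ stays at bounded distance from the geodesic $e^{-\tau a}$, and its acceleration tends to zero. Hence $\tr A^2\to|a|^2$, and $\tr A^2\le|a|^2+2|\rho|^2$.

It follows that $H$ is uniformly equivalent to $1$ on $[0,l]$, where $l=(1+|\rho|)^{-1}$. A competitor $y$ in \eqref{eq:g} with integral $I$ satisfies $|y|^2\le ClI$ there. Thus $l|\dot\rho|^2\le CI+C|\rho|^2l^2I\le CI$. This proves (i) and the first claim of (ii).

Lemma~\ref{lem:ineq} with $k=e^{-\tau a}$ gives $f''\ge-Ce^{-\tau/\Lambda}$. Since $f(0)=0$ and $f$ is bounded, $f\le C$. So $H$ is uniformly equivalent to $e^{-\tau a}$, and $|u|_H^2\ge C^{-1}e^{\tau/\Lambda}\dist(u,\fp)^2$. Therefore $\xi+y\to0$ modulo $\fp$, and Cauchy--Schwarz gives $\dist(\xi,\fp)^2\le CI$. For the upper bound take $\xi\perp\fp$ and $y=-\min(\tau,1)\xi$.
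\end{proof}

\subsection{Hyperpolygons}
A \emph{hyperpolygon} is a tuple $(x_1,\dots,x_n)$ with $\sum\rho_j=0$ and $\sum\mu(x_j)=0$. The hyperpolygons modulo $\mathrm{SU}(r)$ form a hyperk\"ahler quotient. For $r=2$ it is Konno's hyperpolygon space \cite{Ko2}, and we keep the name in higher rank. At a point with finite stabilizer, tangent vectors are tuples $X=(X_j)$ with $\sum\dot\rho_j=0$, taken modulo $\fsl$, and
\begin{equation}\label{eq:HP}
g^{HP}(X)=\min_{\xi\in\fsl}\sum_jg(X_j+\xi\cdot x_j).
\end{equation}
As in \cite{GM}, a hyperpolygon defines a Higgs field on the trivial bundle over $\CP^1$. Every tangent vector of the Higgs moduli space at such a point has a representative with $\beta=0$, and then
\[
\varphi=t\sum_j\frac{\rho_j}{z-p_j},\qquad\psi=t\sum_j\frac{\dot\rho_j}{z-p_j}.
\]
We identify the two tangent spaces in this way.

\section{Construction of harmonic metrics}\label{sec:harm}

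In this section we show that a metric which solves Hitchin's equations on average is uniformly close to the harmonic metric. The estimate does not involve the number of punctures.

\subsection{Setup}
Fix a Lipschitz metric $h_0$ on $E$, with Chern connection $\nabla$, and a number $\Lambda\ge1$. Constants $C,c>0$ depend only on $\Sigma$, $E$, $h_0$ and $\Lambda$. All $x_j$ are assumed to satisfy the bounds of Lemma~\ref{lem:model}(ii) with respect to $h_0$. Put $\mu_j=\mu^{h_0}(x_j)$.

Near $p_j$ we use a coordinate $z$ centred at $p_j$ and a unimodular holomorphic frame that is $h_0$-unitary at $p_j$. Both are taken from a fixed compact family. Let $0<t<\frac12$, and choose $\eps$ so that the discs $B_j=\{|z|<\eps\}$ are disjoint. Put
\[
m=\frac{\sqrt t}\eps,\qquad\delta=t\eps,\qquad D_j=\{|z|<\delta\},\qquad\Sigma^\circ=\Sigma\setminus\bigcup_jD_j .
\]
Then $nt\le Cm^2$. Let $\tau=t\log(\delta^2/|z|^2)$ on each $D_j$ and $\tau=0$ on $\Sigma^\circ$. Let $b_j$ and $\theta_j$ be the uniform probability measures on $B_j$ and on $\partial D_j$. For a section $u$ write
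\[
u_j=\int u\,d\theta_j .
\]
We spread the poles of $\Phi$ over the discs $B_j$ by setting
\[
\varphi^\flat=\varphi-t\sum_j\rho_j\Bigl(\frac1z-\frac{\bar z}{\eps^2}\Bigr)1_{B_j}.
\]
The form $\Phi^\flat=\varphi^\flat dz$ is continuous, and $\varphi^\flat_\zb=\pi t\sum\rho_jb_j$.

\begin{definition}\label{def:bal}
The Higgs bundle is \emph{$\eta$-balanced} with respect to $h_0$ if $t\log(1/t)\le\eta^2$ and the following hold.
\begin{itemize}
\item[(B)] $|\Phi^\flat|\le\Lambda m$.
\item[(N)] The distribution $\Xi=K(h_0,\Phi^\flat)-\pi t\sum\mu_jb_j$ satisfies
\[
\Bigl|\int\tr(v\,\Xi)\Bigr|\le\eta\int\bigl(m|\nabla v|+m^2|v|\bigr)\qquad\text{for all }v\in W^{1,1}.
\]
\item[(G)] For all $u\in W^{1,2}$,
\[
m^2\int|u|^2\le\Lambda\Bigl(\int\bigl(|\nabla u|^2+|[u,\varphi^\flat]|^2\bigr)+t\sum_jg(u_j\cdot x_j)\Bigr).
\]
\end{itemize}
\end{definition}

Condition (N) says that the sources cancel at the scale $1/m$. Condition (G) says that the data are irreducible at that scale. By (B), on $B_j$ we have
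\begin{equation}\label{eq:split}
\varphi=t\rho_j/z+\varphi_{\rm reg},\qquad|\varphi_{\rm reg}|\le Cm .
\end{equation}

Let $h_1$ be a metric that equals $1$ on each $D_j$ and $h_0$ outside the doubled discs $2D_j$, with $|h_1-h_0|\le C\delta$ and $|dh_1|\le C$. Let $H_j$ be the solution of Theorem~\ref{thm:KBK} for $x_j$. Our approximate solution is
\[
k=H_j(\tau)\ \text{ on }D_j,\qquad k=h_1\ \text{ on }\Sigma^\circ .
\]
It is adapted and locally Lipschitz.

\begin{theorem}\label{thm:harmonic}
There are $\eta_0,C>0$ such that every $\eta$-balanced Higgs bundle with $\eta\le\eta_0$ is stable, and its harmonic metric satisfies $|k^{-1}h-1|_k\le C\eta$ everywhere.
\end{theorem}

\subsection{The error and the mass gap}
Fix $L\ge1$ and $z_0\in\Sigma$, and put $R=L/m$. If $R$ is smaller than the radius of our charts, use a coordinate centred at $z_0$ and set
\[
w=\log\frac{R^2}{|z|^2}-1+\frac{|z|^2}{R^2}\quad\text{for }|z|<R,\qquad w=0\quad\text{elsewhere}.
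\]
In this case let $\omega$ be the uniform probability measure on $|z|<R$. Otherwise $m\le CL$. Then let $\omega$ be the normalized area, and let $w$ be $m^{-2}$ plus the Green's function with pole $z_0$ and minimum zero. In both cases
\begin{equation}\label{eq:w}
w\ge0,\qquad w_{z\zb}=\pi(\omega-\delta_{z_0}).
\end{equation}

Call $\sigma$ a \emph{test section} if it is $k$-self-adjoint and locally Lipschitz off the punctures, with $|\sigma|_k\le r$ and $\int|D''\sigma|_k^2<\infty$.

\begin{lemma}\label{lem:error}
Let $w$ be as above, or the constant $m^{-2}$. For a test section with $s=\sup|\sigma|_k$,
\[
\Bigl|\int w\tr\bigl(\sigma K(k,\Phi)\bigr)\Bigr|\le\frac12\int w|D''\sigma|_k^2+C_L\,\eta(\eta+s).
\]
\end{lemma}

\begin{proof}
On the inner side of $\partial D_j$ we have $k^{-1}k_z=t\mu_j/z$. By \eqref{eq:nahm}, on $B_j\setminus\{p_j\}$,
\[
(1_{D_j}k^{-1}k_z)_\zb=1_{D_j}t^2|z|^{-2}[\rho_j,\rho_j^{*_k}]-\pi t\mu_j\theta_j .
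\]
Moreover $\pi(\theta_j-b_j)$ is the $\bar z$-derivative of $z^{-1}1_{B_j\setminus D_j}-\eps^{-2}\bar z\,1_{B_j}$. Hence, off the punctures,
\[
K(k,\Phi)=\Xi+\sum_j\bigl((V_j)_\zb+R_j\bigr),
\]
where $V_j$ and $R_j$ are supported in $B_j$ and are given there by
\begin{align*}
V_j&=h_1^{-1}(h_1)_z-h_0^{-1}(h_0)_z-t\mu_j\bigl(z^{-1}1_{B_j\setminus D_j}-\eps^{-2}\bar z\bigr),\\
R_j&=[\varphi^\flat,(\varphi^\flat)^{*_{h_0}}]-[\varphi,\varphi^{*_k}]+1_{D_j}t^2|z|^{-2}[\rho_j,\rho_j^{*_k}].
\end{align*}
By \eqref{eq:split} and Lemma~\ref{lem:model},
\[
|V_j|\le\frac{Ct}{\max(|z|,\delta)},\qquad|R_j|\le Ce^{C\tau}\Bigl(\frac{mt}{|z|}+\frac{t^2}{\max(|z|,\delta)^2}\Bigr).
\]
Since $\sigma$ is self-adjoint, $|\partial^k_z\sigma|_k=|\sigma_\zb|_k$. In the norm of $h_0$ this gives
\[
|\sigma|\le Ce^{C\tau}s,\qquad|\nabla\sigma|\le Ce^{C\tau}\Bigl(|\sigma_\zb|_k+s\sum_j\frac t{|z|}1_{2D_j}\Bigr).
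\]
So $w\sigma\in W^{1,1}(\Sigma)$, and integration by parts produces no terms at the punctures.

We now use Cauchy--Schwarz and Lemma~\ref{lem:w}. By (N), the contribution of $\Xi$ is at most
\[
\tfrac14\int w|\sigma_\zb|_k^2+C_L\eta^2+C_L\eta s .
\]
The contribution of the $V_j$ is at most
\[
\sum_j\int|V_j|\bigl(w|\sigma_\zb|+|dw||\sigma|\bigr)\le\tfrac14\int w|\sigma_\zb|_k^2+C_Lt\log(1/t)+C_L\sqrt t\,s .
\]
The contribution of the $R_j$ is at most $C_L\,s\,t^{-1}(mt\eps+t^2\log(1/t))\le C_L\sqrt t\,s$. Since $t\log(1/t)\le\eta^2$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:gap}
If the support of a test section $\sigma$ meets $N$ of the discs $B_j$, then
\[
m^2\int_{\Sigma^\circ}|\sigma|_k^2\le C\int_\Sigma|D''\sigma|_k^2+CNt\eta^2 .
\]
\end{lemma}

\begin{proof}
Let $u$ equal $\sigma$ on $\Sigma^\circ$ and be harmonic on each $D_j$. Then $|u|\le C$ and $\int_{D_j}|du|^2\le C\int_{2D_j\setminus D_j}|du|^2$. By self-adjointness,
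\[
\int|\nabla u|^2\le C\int|\sigma_\zb|_k^2+CN\delta^2 .
\]
Since $|\varphi-\varphi^\flat|\le Ct/|z|$ on $B_j$,
\[
\int|[u,\varphi^\flat]|^2\le C\int|[\sigma,\varphi]|_k^2+CN\bigl(t^2\log(1/t)+m^2\delta^2\bigr).
\]
Let $\sigma_0(\tau)$ be the mean of $\sigma$ over circles in $D_j$. Then $y=\sigma_0-u_j$ is a competitor in \eqref{eq:g} for $u_j\cdot x_j$. As $k$ is radial on $D_j$, averaging does not increase the energy, so
\[
\pi t\,g(u_j\cdot x_j)\le\int_{D_j}|\sigma_\zb|_k^2+|[\sigma,t\rho_j/z]|_k^2\le2\int_{D_j}|D''\sigma|_k^2+Cm^2\delta^2 .
\]
Insert these three bounds into (G) and use $m^2\delta^2=t^3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:harmonic}}
On $D_j$ we have $|K(k,\Phi)|_k\le Ce^{C\tau}(mt/|z|+m^2)$. For small $t$ this lies in $L^p$ for some $p>1$.

Let $F$ be a $\Phi$-invariant subbundle with $0\neq F\neq E$, and let $\sigma$ be the trace-free part of the projection onto $F$. This is a test section with $|\sigma|_k^2\ge\frac12$. For small $\eta$, Lemma~\ref{lem:gap} gives $\int|D''\sigma|_k^2\ge cm^2$. By \eqref{eq:CW} and Lemma~\ref{lem:error} with $w=m^{-2}$,
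\[
\pi\pardeg F\le-\tfrac12cm^2+C\eta m^2<0 .
\]
So the Higgs bundle is stable, and $h$ exists by Theorem~\ref{thm:simpson}.

Now let $f$ and $\sigma$ be as in Lemma~\ref{lem:ineq}, and put $M=\sup f<\infty$ and $s=\sup|\sigma|_k$. Near a puncture, $f$ differs from a bounded subharmonic function by the potential of an $L^p$ function. Hence the inequality of Lemma~\ref{lem:ineq} holds on all of $\Sigma$, and $\sigma$ is a test section.

Choose $z_0$, not a puncture, with $f(z_0)\ge M-\eta^2$. Pair the inequality with $w$, approximating $w$ by bounded functions near $z_0$. By \eqref{eq:w} and Lemma~\ref{lem:error},
\begin{equation}\label{eq:key}
\int w|D''\sigma|_k^2+\int(M-f)\,d\omega\le C_L\,\eta(\eta+s).
\end{equation}
On the other hand $\min(f,1)+M-f\ge\min(M,1)$. By Lemma~\ref{lem:ineq} this gives, at every point,
\begin{equation}\label{eq:pointwise}
|\sigma|_k^2+M-f\ge cs^2 .
\end{equation}

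Suppose first that $w$ is supported in the disc of radius $R$. Let $\chi$ be a cut-off function that equals $1$ on $|z|\le R/4$ and vanishes for $|z|\ge R/2$, with $\int|d\chi|^2\le C$. We have $w\ge c$ on its support, and this support meets at most $CL^2/t$ of the $B_j$. Put $U=\Sigma^\circ\cap\{|z|\le R/4\}$. Lemma~\ref{lem:gap} for $\chi\sigma$ and \eqref{eq:key} give
\[
m^2\int_U|\sigma|_k^2\le C_L\,\eta(\eta+s)+Cs^2 ,
\]
where the last constant does not depend on $L$. Also $m^2\operatorname{area}(U)\ge cL^2$ and $\omega(U)\ge c$. Averaging \eqref{eq:pointwise} over $U$ and using \eqref{eq:key} again, we obtain
\[
cs^2\le C_L\,\eta(\eta+s)+CL^{-2}s^2 .
\]
Fix $L$ so large that the last term can be absorbed. Then $s\le C\eta$.

In the other case $w\ge m^{-2}$ everywhere. Lemma~\ref{lem:gap} and \eqref{eq:key} give $\int_{\Sigma^\circ}|\sigma|_k^2\le C\eta(\eta+s)$. Averaging \eqref{eq:pointwise} over $\Sigma^\circ$ again gives $s\le C\eta$. As $\det(k^{-1}h)=1$, the theorem follows. \qed

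\section{Semiclassical limits of the Hitchin metric}\label{sec:limits}

We first turn Theorem~\ref{thm:harmonic} into a description of the Hitchin metric that does not refer to $h$. The three results announced in the introduction are then deduced from it.

\subsection{The comparison theorem}
Let $X=(\beta,\psi,(X_j))$ with $\beta=0$ on each $D_j$. For $u\in W^{1,2}(\Sigma)$, with norms taken in $h_0$, put
\[
Q_X(u)=\frac1\pi\int_\Sigma|\beta-u_\zb|^2+\frac1\pi\int_{\Sigma^\circ}|\psi+[u,\varphi]|^2+t\sum_jg(X_j+u_j\cdot x_j).
\]

\begin{theorem}\label{thm:compare}
At an $\eta$-balanced Higgs bundle with $\eta\le\eta_0$, every tangent vector satisfies
\[
(1-C\eta)\inf_uQ_X(u)\le g^{Hit}(X)\le(1+C\eta)\inf_uQ_X(u).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:harmonic} we may replace $h$ by $k$ in \eqref{eq:hit}. We may also replace $h_0$ by $h_1$ in $Q_X$. The two integrands then agree on $\Sigma^\circ$, so it suffices to compare them on the discs.

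Let $u$ be harmonic on each $D_j$. Put $Y_j=X_j+u_j\cdot x_j$, and let $\rho_j'=\dot\rho_j+[u_j,\rho_j]$ be its second component. Let $Q_j$ be the part of $Q_X(u)$ that comes from $B_j$, including the term $tg(Y_j)$. Let
\[
e_j=\frac1\pi\int_{D_j}|u_\zb|^2+t\,g(Y_j)
\]
be the part that comes from $D_j$.

\emph{Step 1.} We claim that on $D_j$
\begin{equation}\label{eq:Theta}
\psi+[u,\varphi]=t\rho_j'/z+\Theta,\qquad\int_{D_j}|\Theta|_k^2\le C\eta^2Q_j .
\end{equation}
Let $N$ be the Cauchy transform of $(u_\zb-\beta)1_{B_j}$, normalized by $N(0)=0$. It is harmonic on $D_j$, and $\int_{B_j}|dN|^2\le CQ_j$. By \eqref{eq:split} and Lemma~\ref{lem:disc}(i),(ii),
\[
\int_{B_j}|[N,\varphi]|^2e^{C\tau}\le C\eta^2Q_j .
\]
The function $P=\psi+[u-N,\varphi]-t\rho_j'/z$ is holomorphic on $B_j$. By Lemma~\ref{lem:model}, $\int_{B_j\setminus D_j}|P|^2\le CQ_j$. The circle means of $|P|^2$ are nondecreasing, so $\int_{D_j}|P|^2e^{C\tau}\le Ct^2Q_j$. Take $\Theta=P+[N,\varphi]$.

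\emph{Step 2: the upper bound.} Harmonic replacement in the $D_j$ does not increase $Q_X$, so let $u$ be as above. Let $y$ be a competitor in \eqref{eq:g} for $Y_j$ with integral at most $(1+t)g(Y_j)$. Then $|y|^2\le Ce^{C\tau}g(Y_j)$. Put $\tilde u=u+y(\tau)$ on $D_j$ and $\tilde u=u$ on $\Sigma^\circ$. This is admissible in \eqref{eq:hit}.

On $D_j$ the function $u_\zb$ is antiholomorphic, and $y_\zb=-ty'/\bar z$. They lie in different angular modes, so they are orthogonal for $k$. By Lemma~\ref{lem:disc}(ii), $\int_{D_j}|u_\zb|_k^2\le(1+Ct)\int_{D_j}|u_\zb|^2$. Furthermore
\[
\psi+[\tilde u,\varphi]=t(\rho_j'+[y,\rho_j])/z+\Theta+[y,\varphi_{\rm reg}],
\]
and the last term has squared norm at most $Cm^2\delta^2g(Y_j)\le Ct^2Q_j$. Hence the energy of $\tilde u$ on $D_j$ is at most $e_j+C\eta Q_j$. Summing over $j$ gives the upper bound.

\emph{Step 3: the lower bound.} Let $\tilde u$ be admissible in \eqref{eq:hit} and equal to $-\xi_j$ near $p_j$. Let $\tilde e_j$ be its energy on $D_j$, and let $u$ be its harmonic replacement. Put $v=\tilde u-u\in W_0^{1,2}(D_j)$, and let $y(\tau)$ be the circle mean of $v$. Then $y$ is a competitor for $Y_j$. Separating angular modes,
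\[
\int_{D_j}|\tilde u_\zb|_k^2=\pi t\int_0^\infty|y'|_{H_j}^2\,d\tau+\int_{D_j}|(\tilde u-y)_\zb|_k^2 .
\]
Since $v-y$ vanishes on $\partial D_j$, we have $\int_{D_j}|u_\zb|^2=\int_{D_j}\langle(\tilde u-y)_\zb,u_\zb\rangle$ for the constant metric. Cauchy--Schwarz and Lemma~\ref{lem:disc}(ii) give
\[
\int_{D_j}|u_\zb|^2\le(1+Ct)\int_{D_j}|(\tilde u-y)_\zb|_k^2 .
\]
Next,
\[
\psi+[\tilde u,\varphi]=t(\rho_j'+[v,\rho_j])/z+\Theta+[v,\varphi_{\rm reg}].
\]
Replacing $v$ by $y$ does not increase the norm of the first term. By Lemma~\ref{lem:disc}(iii), the last term has squared norm at most $Cm^2\delta^2(\tilde e_j+Q_j)$. Together with \eqref{eq:Theta} this gives $e_j\le\tilde e_j+C\eta(\tilde e_j+Q_j)$. Sum over $j$ and absorb $C\eta\sum Q_j\le C\eta\,Q_X(u)$ on the left.
\end{proof}

\subsection{The screened hyperpolygon metric}
Let $\Sigma=\CP^1$ be the unit sphere, $E$ the trivial bundle and $h_0=1$. At $p_j$ we use the stereographic coordinate centred there. We assume that the punctures form a \emph{net}: the $B_j$ are disjoint, and every point lies within $\Lambda\eps$ of a puncture. Then $n\asymp\eps^{-2}$ and $m^2\asymp nt$. Put
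\[
G(z,z')=-\log\frac{|z-z'|^2}{(1+|z|^2)(1+|z'|^2)},\qquad
G_{jk}=\begin{cases}G(p_j,p_k)&j\ne k,\\-\log\delta^2&j=k.\end{cases}
\]
For a tangent vector $X$ at a hyperpolygon we define
\begin{equation}\label{eq:scr}
\begin{split}
g^{scr}(X)=\min_{\xi,\,q}\Bigl\{\,&t\sum_jg\Bigl(X_j+\Bigl(\xi+\sum_kG_{jk}q_k\Bigr)\cdot x_j\Bigr)+\sum_{j,k}G_{jk}\langle q_j,q_k\rangle\\
&+\frac1\pi\int_{\Sigma^\circ}\Bigl|\psi+\Bigl[\xi+\sum_kG(\cdot,p_k)q_k,\ \varphi\Bigr]\Bigr|^2\Bigr\},
\end{split}
\end{equation}
where $\xi,q_1,\dots,q_n\in\fsl$ and $\sum q_k=0$. This is a finite-dimensional least squares problem. Apart from $g$, its coefficients are logarithms and integrals of elementary functions. For $q=0$ the first term is $t$ times the expression in \eqref{eq:HP}.

\begin{definition}
A hyperpolygon is \emph{$\eta$-locally closed} if $|\Phi^\flat|\le\eta m$ and there is a radius $\ell$, with $\eps/\eta\le\ell\le\min(1,\eta/m)$, such that for every disc $A$ of radius $\ell$ and every $\xi\in\fsl$
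\[
\Bigl|\sum_{p_j\in A}\mu_j\Bigr|\le\eta\,\frac{\ell^2}{\eps^2},\qquad\sum_{p_j\in A}\dist(\xi,\fp_j)^2\ge\frac{\ell^2}{\Lambda\eps^2}\,|\xi|^2 .
\]
\end{definition}

\begin{theorem}\label{thm:scr}
There are $\eta_1,C>0$, depending only on $r$ and $\Lambda$, with the following property. Let $t\log(1/t)\le\eta^2\le\eta_1^2$. Then the Higgs bundle of every $\eta$-locally closed hyperpolygon is stable, and on its whole tangent space
\[
(1-C\eta)\,g^{scr}\le g^{Hit}\le(1+C\eta)\,g^{scr}.
\]
\end{theorem}

\begin{proof}
We check Definition~\ref{def:bal}, with $\eta$ and $\Lambda$ enlarged by constant factors. Condition (B) is clear.

For (N), the term $[\varphi^\flat,(\varphi^\flat)^*]$ is $O(\eta^2m^2)$. The density $t\sum\mu_jb_j$ is $O(m^2)$. Its mean over any disc of radius $\ell$ is $O(\eta m^2)$, because only $O(\ell/\eps)$ of the $B_j$ meet the boundary of the disc. The operator $\mathcal A$ of averaging over such discs is self-adjoint, and $\|v-\mathcal Av\|_{L^1}\le C\ell\|dv\|_{L^1}$. Since $\ell m\le\eta$, (N) follows.

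For (G), let $A$ be a disc of radius $\ell$ and let $\xi$ be the mean of $u$ over $2A$. Lemma~\ref{lem:disc}(i) and the Poincar\'e inequality give
\[
m^2\int_A|u-\xi|^2+t\sum_{p_j\in A}|u_j-\xi|^2\le C\bigl(m^2\ell^2+t\log(1/t)\bigr)\int_{2A}|du|^2 .
\]
By hypothesis and Lemma~\ref{lem:model}, $m^2\ell^2|\xi|^2\le Ct\sum_{p_j\in A}g(\xi\cdot x_j)$. Summing over a cover of bounded multiplicity gives (G).

It remains to compare $\inf Q_X$ with $g^{scr}$. In the coordinate centred at $p_k$ put
\[
G_k=\log(1+|z|^2)-\log\max(|z|^2,\delta^2).
\]
This equals $G(\cdot,p_k)$ outside $D_k$, and its mean over $\partial D_j$ is $G_{jk}+\log(1+\delta^2)$. For $u=\xi+\sum G_kq_k$ with $\sum q_k=0$ we have $u_{z\zb}=-\pi\sum q_k\theta_k$. Therefore
\begin{equation}\label{eq:coulomb}
u_j=\xi+\sum_kG_{jk}q_k,\qquad\frac1\pi\int|u_\zb|^2=\sum_{j,k}G_{jk}\langle q_j,q_k\rangle .
\end{equation}
So $g^{scr}(X)$ is the minimum of $Q_X$ over these $u$.

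If all $u_j$ vanish, then $\frac1\pi\int|u_\zb|^2=\sum\langle q_j,u_j\rangle=0$, and hence $\xi=0$ and $q=0$. Counting dimensions, every element of $W^{1,2}$ is a sum $u+v$ with $u$ of the above form and all $v_j=0$. The two summands are orthogonal for the Dirichlet integral. Since the punctures form a net, Lemma~\ref{lem:disc}(i) gives $\int|v|^2\le C\eps^2\log(1/t)\int|dv|^2$. With \eqref{eq:split} and the same lemma we get
\[
\int_{\Sigma^\circ}|[v,\varphi]|^2\le C\eta^2\int|v_\zb|^2 .
\]
Hence $Q_X(u+v)\ge Q_X(u)/(1+C\eta^2)$. Theorem~\ref{thm:compare} finishes the proof.
\end{proof}

\begin{example}
Let $r=2$ and $\Phi=0$. Suppose that the punctures come in groups of six, each of diameter $O(\eps)$, and that the $\mu_j$ in each group are the vertices of a regular octahedron. Then $|\sum_A\mu_j|\le C\ell/\eps$. Theorem~\ref{thm:scr} applies with $\eta=Ct^{1/4}$ and $\ell=\eta/m$, for every fixed small $t$ and all $n\ge1/t$.
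\end{example}

\subsection{The range of the hyperpolygon approximation}
Fix the weights of the flag, and an $\mathrm{SU}(r)$-invariant probability measure on $T^*\Fl$ with compact support. By Schur's lemma,
\[
\mathbb E\rho=\mathbb E\mu=0,\qquad\mathbb E\,g(\xi\cdot x)=\kappa|\xi|^2
\]
for some $\kappa>0$. Likewise the orthogonal projections onto $\fn$ and onto $\fp^\perp$ have positive multiples of the identity as their means.

A \emph{random hyperpolygon} is obtained by drawing $x_1,\dots,x_n$ independently and closing them up in two steps. First replace $\rho_j$ by $\rho_j-\Pi_j\zeta$, where $\Pi_j$ is the projection onto $\fn_j$ and $\zeta$ is chosen so that the new residues sum to zero. Then apply the positive element of $\mathrm{SL}(r,\C)$ near $1$ that makes $\sum\mu_j=0$. It exists by \eqref{eq:mono} and the inverse function theorem. By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely both steps are possible for large $n$, and they move each $x_j$ by $O(\sqrt{\log n/n})$.

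\begin{theorem}\label{thm:random}
Consider random hyperpolygons on nets of $n$ points, where $n\to\infty$ and $t\log^2n\to0$. The following hold almost surely.
\begin{itemize}
\item[(i)] For large $n$ the Higgs bundle is stable, and $g^{Hit}=(1+o(1))\,g^{scr}$ uniformly on the tangent space.
\item[(ii)] If the punctures equidistribute and $nt\to T\in[0,\infty]$, then
\[
\min_{X\ne0}\frac{g^{Hit}(X)}{t\,g^{HP}(X)}\longrightarrow\frac1{1+\kappa T/2}.
\]
\item[(iii)] In the situation of \textup{(ii)}, $g^{Hit}=(1+o(1))\,t\,g^{HP}$ uniformly on the tangent space if and only if $T=0$.
\end{itemize}
\end{theorem}

For $r=2$, parabolic weights $\pm t$ and $\Phi=0$, Example~\ref{ex:EH} gives $\kappa=2/3$.

\begin{proof}
(i) Let $\zeta_j$ be matrices with $\sum\zeta_j=0$ that differ by $O(\sqrt{\log n/n})$ from independent, bounded, centred ones. Put $\Psi=t\sum\zeta_j\,dz/(z-p_j)=-t\sum\zeta_j\,\partial G(\cdot,p_j)$. Then $\Psi^\flat=t\sum\zeta_j\gamma_j$, where the forms $\gamma_j$ are deterministic, have Lipschitz constant $O(n)$, and satisfy $|\gamma_j|\le C/\max(\dist(\cdot,p_j),\eps)$. Thus $\sum|\gamma_j|\le Cn$ and $\sum|\gamma_j|^2\le Cn\log n$. Hoeffding's inequality on a grid of mesh $n^{-2}$ shows that almost surely
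\begin{equation}\label{eq:cauchy}
\sup|\Psi^\flat|=O(t\sqrt n\log n)=o(m),\qquad\int_{\Sigma^\circ}|\Psi|^2=o(nt).
\end{equation}
For the second bound we used $\int_{\Sigma^\circ}|\Psi-\Psi^\flat|^2\le Cnt^2\log(1/t)$. In particular \eqref{eq:cauchy} holds for $\Phi$.

Fix $\eta$ and put $\ell=\min(1,\eta/m)$. A disc of radius $\ell$ contains about $\ell^2/\eps^2\asymp\min(n,\eta^2/t)$ punctures, which is much larger than $\log n$. Discs cut out only $O(n^3)$ subsets of the punctures. By Hoeffding's inequality the hyperpolygon is therefore almost surely $\eta$-locally closed for large $n$, with $\Lambda$ independent of $\eta$. Now apply Theorem~\ref{thm:scr} and let $\eta\to0$.

(ii) By the above we may replace $g^{Hit}(X)$ by $\inf Q_X$. Let $\omega$ be the normalized area. Then $\frac1\pi\int|u_\zb|^2=\int|du|^2d\omega$, and the first positive eigenvalue of the Laplacian is $2$.

For the upper bound let $F$ be a real first eigenfunction with $\int F^2d\omega=1$, and let $|\xi|=1$. Put
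\[
X_j=F(p_j)\,\xi\cdot x_j-(0,\Pi_j\zeta),
\]
where $\zeta=O(\sqrt{\log n/n})$ is chosen so that $\sum\dot\rho_j=0$. The law of large numbers gives $g^{HP}(X)=n(\kappa+o(1))$. Take $u=-\vartheta F\xi$ with $0\le\vartheta\le1$. By \eqref{eq:cauchy}, applied to both $\varphi$ and $\psi$,
\[
Q_X(u)=2\vartheta^2+\kappa nt(1-\vartheta)^2+o(nt).
\]
The choice $\vartheta=\kappa nt/(2+\kappa nt)$ gives the ratio $(1+\kappa nt/2)^{-1}+o(1)$.

For the lower bound we may assume $T<\infty$. We claim that, uniformly over $u$ of mean zero,
\begin{equation}\label{eq:poinc}
t\sum_jg(u_j\cdot x_j)\le(\kappa T/2+o(1))\int|du|^2d\omega .
\end{equation}
Indeed, a sequence of such $u$ with Dirichlet integral $1$ has a subsequence that converges in $L^2$ to some $u_\infty$. By Lemma~\ref{lem:sample} the left side then tends to $\kappa T\int|u_\infty|^2d\omega\le\kappa T/2$.

Represent $X$ by the minimizer in \eqref{eq:HP}, scaled so that $t\sum g(X_j)=1$. Adding $\xi\cdot x_j$ with constant $\xi$ cannot decrease this sum. So if $u$ has Dirichlet integral $I$, and $c=\kappa T/2+o(1)$, then \eqref{eq:poinc} gives
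\[
Q_X(u)\ge I+\max(0,1-\sqrt{cI})^2\ge(1+c)^{-1}.
\]

(iii) Necessity follows from (ii). Let $T=0$, and represent $X$ as in the last paragraph. By \eqref{eq:coulomb} with $q_j=t\dot\rho_j$ and by Lemma~\ref{lem:model},
\[
\frac1\pi\int_{\Sigma^\circ}|\psi|^2\le t^2\sum_{j,k}G_{jk}\langle\dot\rho_j,\dot\rho_k\rangle\le Ct\max_j\sum_kG_{jk}\le Ct\bigl(n+\log(1/\delta)\bigr).
\]
The right side tends to zero, so $Q_X(0)\le1+o(1)$. Together with (ii) this proves the claim.
\end{proof}

\subsection{The continuum limit}
We return to arbitrary $\Sigma$ and $E$. Fix the weights of the flag, and let $p\colon\mathcal T\to\Sigma$ be the bundle whose fibre over $z$ is $T^*\Fl(E_z)$.

\begin{definition}
A \emph{diffuse Higgs bundle} is a triple $(E,\Phi,\nu)$. Here $\nu$ is a compactly supported measure on $\mathcal T$ such that $p_*\nu$ has bounded density, and $\Phi$ is a continuous $(1,0)$-form with $\varphi_\zb=\pi\,p_*(\rho\,\nu)$.

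It is \emph{stable} if $\deg F+\int\wt_x(F)\,d\nu<0$ for every holomorphic subbundle $0\ne F\ne E$ that is preserved by $\Phi$ and by $\nu$-almost every $\rho$. A metric $h$ is \emph{harmonic} if
\begin{equation}\label{eq:limit}
K(h,\Phi)=\pi\,p_*(\mu^h\nu).
\end{equation}
\end{definition}

\begin{remark}
Let $D_h$ be the Chern connection of a harmonic metric. The connections $D_h+\lambda^{-1}\Phi+\lambda\Phi^*$ are in general not flat. The coefficient of $d\bar z\wedge dz$ in their curvature is $\pi\,p_*\bigl((\lambda^{-1}\rho+\mu-\lambda\rho^*)\nu\bigr)$. In rank two the loops in this formula are, up to normalization, the residues of the initial connections in \cite{HHM1}.
\end{remark}

\begin{theorem}\label{thm:HK}
A stable diffuse Higgs bundle has a harmonic metric, which lies in $W^{2,p}$ for all $p<\infty$.
\end{theorem}

\begin{proof}
\emph{Step 1: the asymptotic slope of $\mu$.} Let $u$ be Hermitian with distinct eigenvalues $c_1<\dots<c_l$, and let $F_i$ be the sum of the first $i$ eigenspaces. By \eqref{eq:mono}, the limit $\lambda_x(u)=\lim_{N\to\infty}\tr(\mu(x_N)u)$ exists. We claim that
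\begin{equation}\label{eq:slope}
\lambda_x(u)=\begin{cases}-\sum_{i<l}(c_{i+1}-c_i)\wt_x(F_i)&\text{if $\rho$ preserves all $F_i$},\\+\infty&\text{otherwise}.\end{cases}
\end{equation}
In the first case $x_N$ converges to a point $(a_\infty,\rho_\infty)$ fixed by $u$. Its flag is the associated graded of the flag of $x$ with respect to the $F_i$. The segment from this point to $(a_\infty,0)$ is fixed by $u$, so $\tr(\mu u)$ is constant on it. Hence $\lambda_x(u)=\tr(a_\infty u)$, which is the stated sum.

In the second case $|\rho(x_N)|$ grows exponentially. If $\lambda_x(u)$ were finite, then by \eqref{eq:mono} the path from $x$ to $x_N$ would have length $O(\sqrt N)$. Lemma~\ref{lem:model}(i) would then give $|\rho(x_N)|=O(N)$, a contradiction.

\emph{Step 2: the perturbed equation.} Fix a smooth metric $h_0$. Write $h=h_0e^s$ and $\mathcal K(h)=K(h,\Phi)-\pi p_*(\mu^h\nu)$. For $\gamma>0$ and $0\le\vartheta\le1$ consider
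\begin{equation}\label{eq:UY}
e^{s/2}\mathcal K(h)e^{-s/2}=\gamma s+(1-\vartheta)\mathcal K(h_0).
\end{equation}
We use the standard identity
\begin{equation}\label{eq:Psi}
\tr\bigl(s(K(h,\Phi)-K(h_0,\Phi))\bigr)=\tfrac12(|s|^2)_{z\zb}-\langle\Upsilon(s)D''s,D''s\rangle ,
\end{equation}
where $\Upsilon(s)$ is the function $(e^{c'-c}-1)/(c'-c)$ of pairs of eigenvalues of $s$, in the functional calculus of \cite[\S4]{Si1}. By \eqref{eq:mono}, $\tr(s(\mu^h-\mu^{h_0}))\ge0$. So a solution of \eqref{eq:UY} satisfies
\[
\tfrac12(|s|^2)_{z\zb}\ge\bigl|\,|s|_\zb\bigr|^2+\gamma|s|^2-C|s| .
\]
It follows that $\gamma|s|\le C$ and $\sup|s|\le C(1+\|s\|_{L^1})$.

Uniformly bounded metrics with uniformly bounded curvature are bounded in $W^{2,p}$ \cite[Proposition~1]{BS}. For fixed $\gamma$ the solutions are therefore bounded in $W^{2,p}$, uniformly in $\vartheta$. Solving \eqref{eq:UY} for $s_{z\zb}$ turns it into a fixed point problem for a compact map of $C^1$. For $\vartheta=0$, \eqref{eq:Psi} shows that $s=0$ is the only solution and that it is nondegenerate. By Leray--Schauder degree there is a solution $s_\gamma$ for $\vartheta=1$. If $\|s_\gamma\|_{L^1}$ is bounded along a sequence $\gamma\to0$, a subsequence converges to a solution of \eqref{eq:limit}.

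\emph{Step 3: boundedness.} Suppose that $N_\gamma=\|s_\gamma\|_{L^1}\to\infty$, and put $u_\gamma=s_\gamma/N_\gamma$. Integrating \eqref{eq:Psi} gives
\[
\int\langle N_\gamma\Upsilon(s_\gamma)D''u_\gamma,D''u_\gamma\rangle-\int\tr\bigl(u_\gamma K(h_0,\Phi)\bigr)+\pi\int\tr\bigl(\mu^{h_0e^{s_\gamma}}u_\gamma\bigr)d\nu\le0 .
\]
The $u_\gamma$ are uniformly bounded, and the last term is bounded below by \eqref{eq:mono}. We now apply the argument of \cite[Lemmas~5.4--5.7]{Si1}, in which $\Phi$ enters only as a bounded term of order zero. It shows that a subsequence converges weakly in $W^{1,2}$ and almost everywhere to some $u\ne0$ with constant eigenvalues $c_1<\dots<c_l$. The associated $F_i$ are $\Phi$-invariant holomorphic subbundles, and the lower limit of the sum of the first two terms is at least $-\pi\sum(c_{i+1}-c_i)\deg F_i$.

By \eqref{eq:mono}, the last term can only decrease if $s_\gamma$ is replaced by $Nu_\gamma$ with $N\le N_\gamma$ fixed. Let $\gamma\to0$ and then $N\to\infty$. Dominated and monotone convergence give
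\[
\int\lambda_x(u)\,d\nu\le\sum_i(c_{i+1}-c_i)\deg F_i .
\]
By \eqref{eq:slope}, almost every $\rho$ preserves the $F_i$, and $\deg F_i+\int\wt_x(F_i)\,d\nu\ge0$ for some $i<l$. This contradicts stability.
\end{proof}

Now take a sequence of strongly parabolic Higgs bundles $(E,\Phi_n)$ with $t\to0$. Assume that the discs of radius $\eps=c\sqrt t$ around the punctures are disjoint, for a fixed $c>0$, and that all $x_j$ lie in a fixed compact subset of $\mathcal T$. We say that the sequence \emph{converges} to $(E,\Phi,\nu)$ if
\[
t\sum_j\delta_{x_j}\to\nu\ \text{ weakly},\qquad\Phi_n\to\Phi\ \text{ in }L^1 .
\]
Let $X$ be a continuous vertical vector field on $\mathcal T$. Tangent vectors $(\beta_n,\psi_n,(X_j))$, with $\beta_n=0$ on the $D_j$, \emph{converge} to $(\beta,\psi,X)$ if $\beta_n\to\beta$ and $\psi_n1_{\Sigma^\circ}\to\psi$ in $L^2$, and $\max_j|X_j-X(x_j)|\to0$.

\begin{theorem}\label{thm:limit}
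Assume that the limit $(E,\Phi,\nu)$ is stable, and let $h$ be a harmonic metric on it. Then $(E,\Phi_n)$ is stable for large $n$, and its harmonic metric satisfies $\sup_{\Sigma^\circ}|h^{-1}h_n-1|\to0$. For convergent tangent vectors, the values of the Hitchin metric converge to
\begin{equation}\label{eq:ginf}
\inf_{u\in W^{1,2}}\Bigl\{\frac1\pi\int_\Sigma\bigl(|\beta-u_\zb|_h^2+|\psi+[u,\varphi]|_h^2\bigr)+\int_{\mathcal T}g(X+u\cdot x)\,d\nu\Bigr\},
\end{equation}
where $g$ is formed with $h$.
\end{theorem}

\begin{proof}
We first show that the limit is irreducible. Let $u\neq0$ be holomorphic and trace-free, with $[u,\varphi]=0$ and $u\cdot x=0$ for almost all $x$. Subtract an eigenvalue from $u$. The kernel and the saturated image of the result are proper invariant subbundles, and their weighted degrees have nonnegative sum. This contradicts stability, so no such $u$ exists.

Take $h_0=h$ and note that $m=1/c$ is constant. We show that for each $\eta$ the sequence is eventually $\eta$-balanced, with $\Lambda$ independent of $\eta$.

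We have $\Phi_n^\flat\to\Phi$ in $L^1$, and $\bar\partial\Phi_n^\flat$ is bounded in $L^\infty$. Hence $\Phi_n^\flat\to\Phi$ uniformly, which gives (B). The $\Xi_n$ are bounded in $L^\infty$, and by \eqref{eq:limit} they tend weakly to zero. Since $W^{1,1}\subset L^1$ is compact, (N) follows. Finally we claim that for large $n$
\begin{equation}\label{eq:coercive}
\|u\|_{W^{1,2}}^2\le C\Bigl(\int\bigl(|u_\zb|^2+|[u,\varphi_n^\flat]|^2\bigr)+t\sum_jg(u_j\cdot x_j)\Bigr).
\end{equation}
Otherwise, by ellipticity of $\bar\partial$, a sequence of counterexamples of norm one has a subsequence that converges in $L^2$ to a nonzero holomorphic $u$ with $[u,\varphi]=0$. By Lemma~\ref{lem:sample}, $u\cdot x=0$ almost everywhere, which we have excluded. So (G) holds, and Theorem~\ref{thm:harmonic} gives the first two claims.

By Theorem~\ref{thm:compare} it remains to find the limit of $\inf Q_n$, where $Q_n$ is the functional of the $n$-th tangent vector. Lemma~\ref{lem:disc}(i) gives $t\sum|u_j|^2\le C\|u\|^2_{W^{1,2}}$. Writing $u=u_j+(u-u_j)$ on $B_j$, we deduce
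\begin{equation}\label{eq:phiconv}
\bigl\|[u,\varphi_n]1_{\Sigma^\circ}-[u,\varphi]\bigr\|_{L^2}=o(1)\,\|u\|_{W^{1,2}} .
\end{equation}
By this and Lemma~\ref{lem:sample}, $Q_n(u)$ tends to the functional in \eqref{eq:ginf} for each fixed $u$. This gives the upper bound. By \eqref{eq:coercive} and \eqref{eq:phiconv}, almost minimizers of $Q_n$ are bounded in $W^{1,2}$. Pass to a weak limit. The term containing $u_\zb$ is weakly lower semicontinuous, and the other two terms converge. This gives the lower bound.
\end{proof}

\begin{remark}
Every $(\beta,\psi,X)$ with $\beta$ smooth and $\psi_\zb+[\beta,\varphi]=\pi p_*(\dot\rho\,\nu)$ is a limit of tangent vectors. Cut $\beta$ off near the $D_j$ and put $X_j=X(x_j)$. The obstruction to solving for $\psi_n$ lies in $H^0(\operatorname{End}_0E)^*$ and tends to zero. By irreducibility, a fixed finite-dimensional family of pairs $(\beta,X)$ maps onto this space, so a correction of size $o(1)$ removes the obstruction. The forms $\bar\partial\psi_n^\flat$ then converge weakly in $L^2$, so $\psi_n$ can be chosen to converge. Thus Theorem~\ref{thm:limit} recovers the metric \eqref{eq:ginf} in all of these directions.
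\end{remark}

\appendix
\section{Elementary estimates}\label{app}

We collect the scalar estimates used above, in the notation of Section~\ref{sec:harm}. Write $B=B_j$ and $D=D_j$, and assume that $t$ is small.

\begin{lemma}\label{lem:disc}
\textup{(i)} For $u\in W^{1,2}(B)$,
\begin{align*}
\int_B|u-u_j|^2&\le C\eps^2\log(1/t)\int_B|du|^2,\\
\int_{B\setminus D}\frac{|u-u_j|^2}{|z|^2}&\le C\log^2(1/t)\int_B|du|^2 .
\end{align*}

\textup{(ii)} If $F\ge0$ has nondecreasing circle means, then $\int_DFe^{C\tau}\le(1-Ct)^{-1}\int_DF$. If $N$ is harmonic on $D$ with $N(0)=0$, then $\int_D|N|^2|z|^{-2}e^{C\tau}\le C\int_D|dN|^2$.

\textup{(iii)} For $v\in W_0^{1,2}(D)$ we have $\int_D|v|^2e^{C\tau}\le C\delta^2\int_D|v_\zb|^2e^{-C\tau}$.
\end{lemma}

\begin{proof}
(i) The mean of $u$ over $|z|=s$ differs from $u_j$ by at most $C|\log(s/\delta)|^{1/2}\|du\|_{L^2}$. For the remaining part of $u$ use Wirtinger's inequality on circles.

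(ii) The weight $e^{C\tau}$ decreases in $|z|$ and has mean $(1-Ct)^{-1}$ on $D$, so Chebyshev's integral inequality applies. The Fourier expansion of $N$ shows that $|N|^2/|z|^2$ has nondecreasing circle means and integral at most $\int_D|dN|^2$.

(iii) Scale to $\delta=1$. Since $v$ is the Cauchy transform of $v_\zb$, we have $\|v\|_{L^4}\le C\|v_\zb\|_{L^{3/2}}$. Apply H\"older's inequality on both sides.
\end{proof}

\begin{lemma}\label{lem:w}
Let $w$ be as in Lemma~\ref{lem:error}. Let $F\ge0$ be a radial function on $B$, copied onto each $B_j$. Then
\begin{gather*}
\sum_j\int_{B_j}wF\le\frac{C_L}t\int_BFe^\tau,\qquad\sum_j\int_{B_j}\frac{|dw|\,e^{C\tau}}{\max(|z|,\delta)}\le\frac{C_L}{\sqrt t},\\
\int_\Sigma we^{C\tau}\le\frac{C_L}{m^2},\qquad\int_\Sigma|dw|e^{C\tau}\le\frac{C_L}m .
\end{gather*}
\end{lemma}

\begin{proof}
Put $d=\dist(\cdot,z_0)$. From the definition, $\int w\le C_Lm^{-2}$, $\int|dw|\le C_L/m$ and $|dw|\le C/d$. On $B_j$ we have $w\le w_j+C\log^+(\eps/d)$, with constants $w_j$ that satisfy $\sum w_j\le C_L\eps^{-2}m^{-2}=C_L/t$. The logarithmic term occurs for boundedly many $j$. Its mean over the circle $|z|=s$ in $B_j$ is at most $C+C\log(\eps/s)\le Ce^\tau/t$. This proves the first bound.

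In the second sum, the discs at distance at least $\eps$ from $z_0$ contribute at most $C\eps\sum\sup_{B_j}|dw|\le C_L/(\eps m)=C_L/\sqrt t$. By rearrangement, each of the boundedly many other discs contributes $O(\log(1/t))$. The last two bounds follow from the first two, because $m\le\sqrt t/\max(|z|,\delta)$ on $B_j$.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $t\to0$ with $m$ bounded, and let $t\sum\delta_{x_j}\to\nu$ weakly, with supports in a fixed compact set. Let $u_n$ be bounded in $W^{1,2}$ and converge to $u$ in $L^2$. Let $\max_j|X_j-X(x_j)|\to0$ for a continuous $X$. Then
\[
t\sum_jg\bigl(X_j+(u_n)_j\cdot x_j\bigr)\longrightarrow\int g(X+u\cdot x)\,d\nu .
\]
\end{lemma}

\begin{proof}
This is clear if $u_n=u$ is smooth. By Lemma~\ref{lem:disc}(i),
\[
t\sum_j|v_j|^2\le Cm^2\|v\|_{L^2}^2+Ct\log(1/t)\|v\|_{W^{1,2}}^2 .
\]
Apply this to $v=u_n-u'$, where $u'$ is a smooth approximation of $u$. Since $p_*\nu$ has bounded density, the limit expression is continuous in $u\in L^2$, and the lemma follows.
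\end{proof}

\end{document}
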